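\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title[Integrable Dicritical Components and No Invariant Surface]
{Foliations with Integrable Dicritical Components and No Invariant Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jouanolou's foliations on $(\C^3,0)$ have no invariant surface because they induce a foliation without algebraic leaves on a dicritical component. We show that Thom's question has a negative answer for a second, independent reason. We construct a foliation without invariant surface that has a meromorphic first integral at every point after one blowing-up; all its compact dicritical components are ruled by their leaves. We also prove that every foliation of the projective plane is the tangent cone of a germ without invariant surface. The obstruction is an algebraic equivalence relation on the projective line, whose finite classes give the invariant surfaces. We prescribe this relation by solving a nonlinear gluing problem along a rational curve.
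\end{abstract}

\maketitle

\section{Introduction}
Ren\'e Thom asked whether every germ of codimension one holomorphic foliation has an invariant hypersurface. In dimension three the answer is negative, and the problem became to understand the obstruction. It has been looked for in the foliations induced on the dicritical components of a reduction of singularities. Our main result says that these foliations can be as simple as possible while the obstruction remains:

\begin{teo}\label{teo:main}
There is a complex hyperbolic foliation $\F$ on $(\C^3,0)$ without invariant surface such that:
\begin{enumerate}
\item[a)] After one blowing-up centered at a nonsingular curve, the transform of $\F$ has a meromorphic first integral at every point.
\item[b)] After any finite sequence of blowing-ups, the foliation induced on each compact dicritical component has a rational first integral, and its general leaves are rational curves.
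\end{enumerate}
\end{teo}

A component of the exceptional divisor is dicritical when it is not invariant, and ``complex hyperbolic'' refers to the absence of saddle-nodes. Properties a) and b) are those of the pencil of planes $xdy-ydx=0$. Thus no condition on the birational types of the induced foliations can guarantee an invariant surface, if it holds for the pencil of planes.

Invariant hypersurfaces exist in dimension two, by Camacho-Sad \cite{Cam-S}, and for non-dicritical foliations, by Cano-Cerveau \cite{Can-C} and Cano-Mattei \cite{Can-M}. Jouanolou's counterexamples \cite{Jou} are cones over foliations of $\PP^2$ without invariant algebraic curves. To our knowledge, all the counterexamples in the literature rest on this phenomenon; see the survey by Rebelo-Reis \cite{Reb-R}. In the dicritical case there are positive answers for log canonical singularities, by Spicer-Svaldi \cite{Spi-S}, and for toric type complex hyperbolic foliations and almost radial foliations, by Cano and Molina-Samper \cite{Can-MS1,Can-MS2}.

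Our starting point is the argument in \cite{Can-MS1}. It uses a prolongation property with two parts: isolated invariant branches in a dicritical component extend to closed curves, and these curves meet the rest of the divisor only along isolated branches. In Theorem \ref{teo:main} every invariant branch of a compact dicritical component extends to a closed curve. But each attempt to build an invariant surface goes through infinitely many such curves.

Let us say that a foliation $\G$ of $\PP^2$ is the \emph{tangent cone} of $\F$ when the blowing-up of the origin is dicritical and $\G$ is the foliation induced on its exceptional divisor. Jouanolou's argument shows that an invariant surface for $\F$ gives an invariant curve for $\G$. There is no converse, whatever we assume on $\G$:

\begin{teo}\label{teo:cone}
Every foliation $\G$ of $\PP^2$ is the tangent cone of a foliation on $(\C^3,0)$ without invariant surface. We can ask in addition that every other compact dicritical component, after any finite sequence of blowing-ups, has a rational first integral.
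\end{teo}

Let us describe the new obstruction. We call a rational map $R:\PP^1\to\PP^1$ \emph{admissible} if it has degree at least two and each of its fibers contains a non-critical point. Given admissible maps $R_1,\ldots,R_r$, let $\sim$ be the equivalence relation on $\PP^1$ generated by
\begin{equation}\label{eq:relation}
m\sim m'\quad\text{if }R_i(m)=R_i(m')\text{ and } m,m' \text{ are not critical for }R_i.
\end{equation}
Every relation of this kind occurs:

\begin{teo}\label{teo:classes}
Given admissible maps $R_1,\ldots,R_r$, there is a complex hyperbolic foliation on $(\C^3,0)$, with properties a) and b) of Theorem \ref{teo:main}, whose irreducible invariant surfaces are in bijection with the finite classes of $\sim$.
\end{teo}

Theorem \ref{teo:main} follows by taking two maps of degree three with no finite class.

The construction starts with a cone. We blow up a curve so that the fiber $\Lambda\simeq\PP^1$ over the origin becomes the binding of an open book, with pages indexed by $m\in\PP^1$. At $r$ points of $\Lambda$ we insert the local models of Section \ref{sec:models}. The $i$-th model joins the pages in a fiber of $R_i$ into one irreducible surface. In Section \ref{sec:grafting} we show that this surgery does not change the ambient space, so the result descends to $(\C^3,0)$. We find its invariant surfaces in Section \ref{sec:surfaces} and its dicritical components in Section \ref{sec:components}, and we prove the three theorems in Section \ref{sec:proofs}. Section \ref{sec:positive} contains a positive result: when the compact dicritical components have rational first integrals, the absence of invariant surfaces requires a non-compact dicritical component and also leaves that are hyperbolic once punctured by the rest of the divisor.

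Several ingredients have classical antecedents. Gluing was used by Lins Neto \cite{LN} to construct foliations in dimension two, and by Mattei \cite{Mat} to construct equisingular unfoldings. Suzuki \cite{Suz} found a plane germ with closed leaves and no meromorphic first integral. Lemma \ref{lema:tougeron} is an instance of Tougeron's implicit function theorem \cite{Tou}, and Lemma \ref{lema:gluing} is a case of Kodaira's theorem on deformations of submanifolds \cite{Kod}. Lemma \ref{lema:pingpong} is a ping-pong argument, in the spirit of Bullett's combination theorem \cite{Bul}. We prove these three lemmas directly. Finite classes of algebraic correspondences are studied by Bella\"iche in \cite{Bel}.

\section{Preliminaries}\label{sec:prelim}
We recall some terminology; see \cite{Can,Can-C,Can-MS1}. A \emph{foliation} is locally defined by a holomorphic one-form $\omega$, with $\omega\wedge d\omega=0$, whose coefficients have no common factor. We always remove common factors after a pull-back or a restriction. A foliation defined outside a curve in a nonsingular threefold extends across the curve, by Levi's theorem applied to the ratios of the coefficients. A germ $\F$ is \emph{complex hyperbolic} if no pull-back of $\F$ to $(\C^2,0)$ is a saddle-node.

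A \emph{meromorphic first integral} is a non-constant meromorphic function $f$ with $\omega\wedge df=0$. An irreducible surface is then invariant if and only if $f$ is constant on it. Hence, if $f=[A:B]$ with $A,B$ coprime, the irreducible germs of invariant surface are the irreducible components of the fibers $\beta A-\alpha B=0$.

Let $\pi:M\to(\C^3,0)$ be a finite composition of blowing-ups with nonsingular centers. A \emph{compact dicritical component} is an irreducible surface $D\subset\pi^{-1}(0)$ that is not invariant for $\pi^*\F$. We identify $D$ with its strict transforms under further blowing-ups.

Throughout the paper we write $w=(x,y)\in\C^2$ and $[w]=[x:y]\in\PP^1$.

\begin{defin}
Let $\Delta\subset\PP^1$ be an open set. A \emph{fibered map along $\Delta$} is a germ along $\Delta\times\{0\}\subset\Delta\times\C^2$ of holomorphic map of the form
$$
\Psi(T,w)=(T,w+\varphi(T,w)),\qquad \varphi=O(|w|^2).
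$$
We put $[\Psi]=[w+\varphi(T,w)]$. The foliation with first integral $[\Psi]$ is an \emph{open book}, and the fibers of $[\Psi]$ are its \emph{pages}.
\end{defin}

The fibered maps along $\Delta$ form a group. The page $[\Psi]=m$ is a nonsingular surface that contains the axis $w=0$ and is tangent along it to the plane $[w]=m$.

\section{The Local Model of a Rational Map}\label{sec:models}
Let $R=[P:Q]$ be an admissible map, where $P,Q$ are coprime forms of degree $d\geq2$ in $x,y$. Their Jacobian determinant $W$ has degree $2d-2$, and it vanishes to order $k-1$ at a point where $R$ has local degree $k$. The ideal $(P,Q)$ contains all the forms of degree at least $2d-1$. So there are forms $U_0,V_0$ of degree $3d-4$ with $PV_0-QU_0=W^2$. We put $U=W^2U_0$ and $V=W^2V_0$, so that
\begin{equation}\label{eq:det}
PV-QU=W^4.
\end{equation}
The \emph{local model of $R$} is the foliation on $\C^3$, with coordinates $(t,w)$, that has the first integral
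$$
f_R=[\,tP+U:tQ+V\,].
$$
The two polynomials are quasi-homogeneous for the positive weights $(6d-8,1,1)$. They are coprime: a common factor would divide $W^4$, so it would not depend on $t$, and then it would divide $P$ and $Q$. Equation \eqref{eq:det} also shows that $t$ is determined by $f_R$ and $w$ where $W\neq0$. Hence the map $(f_R,w)$ is birational.

We first see that the model is an open book along the punctured axis.

\begin{lema}\label{lema:tougeron}
There is a fibered map $u$ along $\C^*$ such that $f_R=R\circ[u]$. Moreover, $u$ is the identity on $W=0$.
\end{lema}
\begin{proof}
Put $\Phi=(P,Q):\C^2\to\C^2$. For $\eta\in\C^2$, Taylor's formula gives
$$
\Phi(w+W\eta)=\Phi(w)+W\,D\Phi(w)\eta+W^2B(w,\eta),
$$
where $B$ is polynomial. Let $J(w)$ be the adjugate matrix of $D\Phi(w)$, and put $\varepsilon=(U_0,V_0)/t$. Since $J(0)=0$, the implicit function theorem gives a unique solution $\eta(t,w)$ of
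$$
\eta=J(w)\bigl(\varepsilon-B(w,\eta)\bigr),\qquad \eta(t,0)=0,
$$
as a germ along $\C^*\times\{0\}$. It satisfies $D\Phi(w)\eta=W(\varepsilon-B)$, and therefore
$$
t\,\Phi(w+W\eta)=t\,\Phi(w)+tW^2\varepsilon=(tP+U,\,tQ+V).
$$
We take $u(t,w)=(t,w+W\eta)$.
\end{proof}

The next lemma describes how the pages meet at the origin.

\begin{lema}\label{lema:fibers}
The irreducible germs of invariant surface of the local model at the origin are the following:
\begin{enumerate}
\item For each critical point $m$ of $R$, the plane $[w]=m$. Along the punctured axis it is the page $[u]=m$.
\item For each $c\in\PP^1$, the germ of an algebraic surface $Z_c$. Along the punctured axis, $Z_c$ is the union of the pages $[u]=m$, where $m$ runs over the non-critical points in $R^{-1}(c)$.
\end{enumerate}
In particular, each of them contains at least one page.
\end{lema}
\begin{proof}
For $c=[\alpha:\beta]$, put $P_c=\beta P-\alpha Q$ and $U_c=\beta U-\alpha V$. Write $P_c=G_cS_c$, where $S_c$ collects the simple linear factors and $G_c$ the multiple ones. The form $S_c$ is not constant, because $R$ is admissible.

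A factor of multiplicity $k\geq2$ in $P_c$ has multiplicity $2k-2\geq k$ in $W^2$. Hence $U_c=G_cU_c'$ for some form $U'_c$, and the fiber of $f_R$ over $c$ has equation
$$
G_c\cdot(tS_c+U_c')=0.
$$
The factor $G_c$ gives the planes in (1). They are pages because $u$ is the identity on them.

Define $Z_c=(tS_c+U'_c=0)$. A common linear factor of $P_c$ and $U_c$ divides $W$, by Equation \eqref{eq:det}, and no factor of $S_c$ does. So $S_c$ and $U'_c$ are coprime, and $tS_c+U'_c$ is an irreducible polynomial. It is also irreducible as a germ at the origin, since the weighted initial parts of an analytic factorization would give a polynomial one.

Along the punctured axis, $Z_c$ is a union of pages, by Lemma \ref{lema:tougeron}. The initial form in $w$ of its equation is $tS_c$. Thus these pages are the ones indexed by the roots of $S_c$.
\end{proof}

\section{Grafting Local Models on a Cone}\label{sec:grafting}
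Let $\G$ be a foliation of degree $e\geq0$ on $\PP^2$. Its cone $\F_0$ is defined on $\C^3$ by a one-form $\omega_0$ that vanishes on the Euler vector field and has homogeneous coefficients of degree $e+1$. We take coordinates such that the line $L=(z=0)$ is not invariant. Then
$$
\omega_0=h(w)(xdy-ydx)+z(Adx+Bdy)+Cdz,
$$
where $h\neq0$, $A$ and $B$ are forms of degree $e$, and $C$ has degree $e+1$. The roots of $h$ are the points of $L$ where $\G$ is singular or tangent to $L$. We make the following assumption:
\begin{quote}
$(\ast)$ Each invariant algebraic curve of $\G$ meets $L$ at some point where $h\neq0$.
\end{quote}
When $e=0$, the foliation $\G$ is a pencil of lines. We then take $\omega_0=xdy-ydx$ and $h=1$, so that $(\ast)$ holds.

\subsection{An Open Book over the Origin}
Put
$$
H=h^2g,\qquad g=x+y^2.
$$
Note that $g$ does not vanish identically on any line. Let $p:Y\to\C^3$ be the blowing-up of the ideal $(z,H)$. It is an isomorphism outside the curve $\Gamma=(z=H=0)$. The function $T=z/H$ identifies the fiber $\Lambda=p^{-1}(0)$ with $\PP^1$. We denote by $q\in\Lambda$ the point $T=\infty$.

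The space $Y$ has two charts. The first is $\C^3$, with coordinates $(T,w)$ and $z=TH(w)$. The second contains $q$ and is the hypersurface
\begin{equation}\label{eq:chart}
\{(\sigma,w,z)\in\C^4;\ \sigma z=H(w)\},\qquad\sigma=1/T.
\end{equation}
When $e=0$, both $\Gamma$ and $Y$ are nonsingular.

\begin{lema}\label{lema:book}
There is a fibered map $v$ along $\C=\Lambda\setminus\{q\}$ such that $[v]$ is a first integral of $p^*\F_0$.
\end{lema}
\begin{proof}
If $e=0$ we take the identity. Assume that $e\geq1$. Substituting $z=Th^2g$, we get
$$
p^*\omega_0/h=xdy-ydx+Thg(Adx+Bdy)+C\bigl(hg\,dT+2Tg\,dh+Th\,dg\bigr).
$$
Apart from $xdy-ydx$, all the terms have coefficients in the ideal $(x,y)^3$.

Blow up the axis $w=0$. In the chart $y=\mu x$ the form becomes $x^2(d\mu+x\theta)$, with $\theta$ holomorphic, and the other chart is similar. The transformed foliation is therefore nonsingular and transversal to the exceptional divisor $\C\times\PP^1$, where it induces $d\mu=0$. Near each point of this divisor there is a unique first integral with values in $\PP^1$ that extends $\mu=y/x$. These local functions glue to a germ $\tilde\mu$ along the divisor.

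The zeros and the poles of $\tilde\mu$ are nonsingular surfaces transversal to the divisor. They project to surfaces $y=x^2a(T,x)$ and $x=y^2b(T,y)$. The function
$$
\kappa=\tilde\mu\cdot\frac{x-y^2b}{y-x^2a}
$$
has no zeros or poles and equals $1$ on the divisor. Hence it is a holomorphic function of $(T,w)$, with $\kappa(T,0)=1$. We take $v=(T,\,x-y^2b,\,\kappa\,(y-x^2a))$.
\end{proof}

\subsection{The Gluing Lemma}
Fix points $\lambda_1,\ldots,\lambda_r\in\C$ at mutual distances greater than $4$, and put
$$
\Delta_i=\{|T-\lambda_i|<2\},\qquad
\Omega=\PP^1\setminus\bigcup\nolimits_i\{|T-\lambda_i|\leq1\},\qquad
\mathcal{A}_i=\Delta_i\cap\Omega.
$$

\begin{lema}\label{lema:gluing}
For each $i$, let $\gamma_i$ be a fibered map along a neighborhood of the closed annulus $\overline{\mathcal{A}}_i$. There are fibered maps $\Psi_i$ along $\Delta_i$ and $\Psi_\infty$ along $\Omega$ such that
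$$
\Psi_\infty=\gamma_i\circ\Psi_i\ \text{ along }\mathcal{A}_i,\qquad
\Psi_\infty(\infty,w)=(\infty,w).
$$
\end{lema}
\begin{proof}
Let $\mathcal{B}$ be the Banach space of tuples $\varphi=(\varphi_\infty,\varphi_1,\ldots,\varphi_r)$ of bounded holomorphic maps from $\Omega,\Delta_1,\ldots,\Delta_r$ to $\C^2$, with $\varphi_\infty(\infty)=0$. Let $\mathcal{C}$ be the Banach space of tuples $(\psi_i)$ of bounded holomorphic maps $\psi_i:\mathcal{A}_i\to\C^2$. We claim that the operator
$$
\delta:\mathcal{B}\to\mathcal{C},\qquad\delta\varphi=(\varphi_\infty-\varphi_i)_i,
$$
is an isomorphism. It is injective by Liouville's theorem. For surjectivity, split the Laurent series as $\psi_i=\psi_i^++\psi_i^-$, where $\psi_i^-$ contains the negative powers of $T-\lambda_i$. Then $\psi_i^+$ is bounded on $\Delta_i$, and $\psi_i^-$ is bounded on $|T-\lambda_i|>1$. A preimage is given by $\varphi_\infty=\sum_j\psi_j^-$ and $\varphi_i=\sum_{j\neq i}\psi_j^--\psi_i^+$.

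Write $\gamma_i=(T,w+\xi_i(T,w))$. The formula
$$
\mathcal{N}(w,\varphi)=\delta\varphi-\bigl(\xi_i(T,w+\varphi_i(T))\bigr)_i
$$
defines a holomorphic map from a neighborhood of the origin in $\C^2\times\mathcal{B}$ to $\mathcal{C}$. Since $\xi_i=O(|w|^2)$, it vanishes at the origin, where its differential is $(w,\varphi)\mapsto\delta\varphi$. The implicit function theorem gives a holomorphic solution $\varphi=\varphi(w)$ of $\mathcal{N}=0$, with $\varphi(w)=O(|w|^2)$. The maps $\Psi_j(T,w)=(T,w+\varphi_j(w)(T))$, for $j=1,\ldots,r,\infty$, have the required properties.
\end{proof}

The normalization at infinity makes $\Psi_\infty$ an automorphism of the germ of $Y$ along $\Omega\subset\Lambda$, including the point $q$. Indeed, near $\sigma=0$ we have $\varphi_\infty=\sigma\varphi'$ and $H(w+\sigma\varphi')=H(w)+\sigma K$, where $\varphi'$ and $K$ are holomorphic in $(\sigma,w)$ and are $O(|w|^2)$. In the chart \eqref{eq:chart}, the map $\Psi_\infty$ is then the restriction of the local automorphism
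\begin{equation}\label{eq:lift}
(\sigma,w,z)\mapsto(\sigma,\;w+\sigma\varphi',\;z+K).
\end{equation}
It fixes the points of $\Lambda$.

\subsection{The Grafted Foliation}
Let $R_1,\ldots,R_r$ be admissible maps. Denote by $f_i$ and $u_i$ the first integral and the fibered map attached to $R_i$ in Section \ref{sec:models}, written with $t=T-\lambda_i$. We apply Lemma \ref{lema:gluing} to $\gamma_i=v^{-1}\circ u_i$. Then $v\circ\Psi_\infty$ and the maps $u_i\circ\Psi_i$ agree on the annuli, and they define one fibered map $\Theta$ along the connected set
$$
\Lambda^*=\Lambda\setminus\{\lambda_1,\ldots,\lambda_r,q\}.
$$
Consider the foliation $\Psi_\infty^*p^*\F_0$ along $\Omega$, and the foliation with first integral $f_i\circ\Psi_i$ along $\Delta_i$. By Lemmas \ref{lema:book} and \ref{lema:tougeron}, at the points of $\Lambda^*$ all of them are the open book with first integral $[\Theta]$. So they define a foliation $\F'$ on the nonsingular part of a neighborhood of $\Lambda$. We denote by $\Pi_m$ the page $[\Theta]=m$; it is a germ along $\Lambda^*$.

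Since $p$ is proper, this neighborhood contains the preimage of a ball centered at the origin. Thus $\F'$ gives a foliation on the ball minus $\Gamma$, which extends across $\Gamma$.

\begin{defin}
The resulting germ $\F$ on $(\C^3,0)$, with $p^*\F=\F'$, is the \emph{grafted foliation} of $(\G;R_1,\ldots,R_r)$.
\end{defin}

\section{Invariant Surfaces and Finite Classes}\label{sec:surfaces}
Let $S$ be a germ of invariant surface for the grafted foliation $\F$, and let $S'\subset Y$ be its strict transform. The irreducible components of $S'$ at a point of $\Lambda^*$ are pages. By analytic continuation, if $S'$ contains $\Pi_m$ at one point of $\Lambda^*$, it does so at all of them. We obtain a finite set
$$
\Sigma(S)=\{m\in\PP^1;\ \Pi_m\subset S'\}.
$$

\begin{prop}\label{prop:sigma}
The set $\Sigma(S)$ is a nonempty union of classes of the relation \eqref{eq:relation}. In particular, $\F$ has no invariant surface if there is no finite class.
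\end{prop}
\begin{proof}
Take $m\in\Sigma(S)$ that is not critical for $R_i$. The germ of $\Psi_i(S')$ at $\lambda_i$ is a finite union of the surfaces listed in Lemma \ref{lema:fibers}, and it contains the page indexed by $m$ at the nearby points of the axis. The only surface in the list that contains this page is $Z_c$, with $c=R_i(m)$. Hence all the non-critical points of $R_i^{-1}(c)$ are in $\Sigma(S)$. This proves that $\Sigma(S)$ is a union of classes.

Suppose that $\Sigma(S)$ is empty. Then $S'$ does not meet $\Lambda^*$, and it does not contain any $\lambda_i$, by the last assertion of Lemma \ref{lema:fibers}. Since $p$ is proper, $S'$ does meet $\Lambda$, and so $S'\cap\Lambda=\{q\}$.

The germ $S''=\Psi_\infty(S')$ at $q$ also meets $\Lambda$ only at $q$. Hence it defines a closed surface in a neighborhood of $\Lambda$. No component of $S''$ is exceptional, because each component of $p^{-1}(\Gamma)=\Gamma\times\PP^1$ contains $\Lambda$. Therefore $S_0=p(S'')$ is an invariant surface for $\F_0$, with strict transform $S''$.

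The Euler vector field is tangent to $S_0$, so $S_0$ is the cone over an invariant algebraic curve of $\G$. By $(\ast)$, it contains a line $\ell\subset(z=0)$ on which $h$ is not identically zero. Then $H$ is not identically zero on $\ell$, and the strict transform of $\ell$ lies in $T=0$. So $S''$ contains the point $T=0$ of $\Lambda$, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:bijection}
If $\G$ is a pencil of lines, then $S\mapsto\Sigma(S)$ is a bijection from the irreducible invariant surfaces of $\F$ onto the finite classes.
\end{prop}
\begin{proof}
Here $(\sigma,y,z)$ are coordinates of $Y$ at $q$, and $p^*\F_0$ has the first integral $[w]=[\sigma z-y^2:y]$. Given a finite class $\Sigma$, we define a surface along each open set of the covering of $\Lambda$:
\begin{itemize}
\item Along $\Omega$, we take the union of the fibers of $[w]\circ\Psi_\infty$ over the points of $\Sigma$.
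\item Along $\Delta_i$, we take the preimage by $\Psi_i$ of the union of those surfaces in Lemma \ref{lema:fibers} that contain a page indexed by a point of $\Sigma$.
\end{itemize}
Since $\Sigma$ is a class, along $\Lambda^*$ each of these surfaces is $\bigcup_{m\in\Sigma}\Pi_m$. Hence they glue to a closed invariant surface in a neighborhood of $\Lambda$.

The exceptional divisor of $p$ is not invariant. Indeed, it contains the curve $\sigma=z=0$, where $[w]\circ\Psi_\infty=[-y:1]$ by Equation \eqref{eq:lift}. By Remmert's theorem, the surface just constructed projects to an invariant surface $S_\Sigma$ for $\F$, and $\Sigma(S_\Sigma)=\Sigma$.

Two distinct irreducible surfaces cannot share a page. By Proposition \ref{prop:sigma}, each component of $S_\Sigma$ has all the pages indexed by $\Sigma$, so $S_\Sigma$ is irreducible. In the same way, an irreducible invariant surface $S$ equals $S_\Sigma$ for any class $\Sigma\subset\Sigma(S)$.
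\end{proof}

\section{Dicritical Components of the Grafted Foliation}\label{sec:components}
In this section we prove the following statement:

\begin{prop}\label{prop:components}
Let $\F$ be the grafted foliation of $(\G;R_1,\ldots,R_r)$.
\begin{enumerate}
\item[a)] The tangent cone of $\F$ is $\G$.
\item[b)] On any other compact dicritical component, the induced foliation has a rational first integral and its general leaves are rational curves.
\end{enumerate}
\end{prop}

We need a standard fact from birational geometry. A map is \emph{generically injective} if it is injective outside a proper analytic subset.

\begin{lema}\label{lema:rational}
Let $D$ be a compact irreducible surface in a nonsingular threefold. Let $\phi$ be a generically injective meromorphic map from a neighborhood of $D$ to a nonsingular threefold $N$. If $\phi(D)$ is a surface, then $D\dashrightarrow\phi(D)$ has degree one. If $\phi(D)$ is a curve, then the irreducible components of the general fiber of $D\dashrightarrow\phi(D)$ are rational.
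\end{lema}
\begin{proof}
After blowing-ups we may assume that $\phi$ is holomorphic. If $\phi(D)$ is a surface, then $\phi$ is finite, and hence open, at the general points of $D$. Two such points cannot have the same image, by generic injectivity.

Assume that $\phi(D)$ is a curve. Cut $N$ by a general member of a local family of nonsingular surfaces transversal to this curve. By Sard's theorem, $\phi$ restricts to a generically injective map between nonsingular surfaces. It contracts each component $\ell$ of the corresponding fiber to a point. Blowing up this point strictly decreases the order of the Jacobian along $\ell$. So, after finitely many steps, $\ell$ is mapped onto an exceptional line. The degree of this map is one, by the same openness argument.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:components}]
Take a composition of blowing-ups $\pi:M\to(\C^3,0)$ and an irreducible surface $D\subset\pi^{-1}(0)$. After further blowing-ups we may assume that $\pi$ factors through the blowing-up of the origin, with divisor $D_0$, and that $\pi=p\circ\rho$ for a morphism $\rho:M\to Y$. The image $\rho(D)$ is $\Lambda$ or one of its points. We distinguish three cases.

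\emph{First case: $\rho(D)$ meets $\Lambda^*$.} At a general point of $D$ we have the first integral $[\Theta]\circ\rho$. Since $[\Theta]=[w+O(|w|^2)]$ and $w$ vanishes on $D$, its restriction to $D$ is the rational function $[w]|_D$. If $D$ is dicritical, this function is a rational first integral.

Now we apply Lemma \ref{lema:rational} to the map $(T,w)$, with values in the blowing-up of $\PP^1\times\C^2$ along $w=0$. The image of $D$ lies in the exceptional divisor $\PP^1\times\PP^1$, with coordinates $(T,[w])$. If the image is the whole divisor, the general leaves in $D$ are birational to the lines $[w]=m$. If it is a curve, they are components of the fibers over it. In both situations they are rational.

When $e=0$ we have $T|_{D_0}=z/x$, so this case applies to $D_0$ and gives a).

\emph{Second case: $\rho(D)=\{\lambda_i\}$.} The first integral $f_i\circ\Psi_i\circ\rho$ is meromorphic in a neighborhood of $D$. If $D$ is dicritical, it is not constant on $D$. The map $(f_i,w)\circ\Psi_i\circ\rho$ is generically injective and sends $D$ onto the curve $\PP^1\times\{0\}$. We conclude by Lemma \ref{lema:rational}.

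\emph{Third case: $\rho(D)=\{q\}$.} In a neighborhood of $\rho^{-1}(q)$ we have $\pi^*\F=\phi^*\F_0$, where $\phi=p\circ\Psi_\infty\circ\rho$ is generically injective.

When $e\geq1$ this case applies to $D_0$, since $\sigma=H/z$ vanishes on it. By Equation \eqref{eq:lift}, the difference $\phi-\pi$ vanishes to order at least two along $D_0$. Hence the lift of $\phi$ to the blowing-up of the origin is a local isomorphism at the general points of $D_0$, and it restricts to the identity on $D_0$. This gives a).

Let $D$ be dicritical, and let $\chi$ be the composition of $\phi$ with the projection $\C^3\dashrightarrow\PP^2$. If $\chi(D)$ is a point, we blow it up, and we repeat. The order along $D$ of the pull-back of a local area form decreases at each step. So we reach a surface $X\to\PP^2$ in which $\chi(D)$ is not a point. Let $N$ be the pull-back to $X$ of the tautological line bundle. It is a modification of $\C^3$, and $\phi$ lifts to a meromorphic map to $N$ that sends $D$ onto $\chi(D)$, inside the zero section.

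Suppose that $\chi(D)$ is a curve. It is not invariant for the transform of $\G$; otherwise a local first integral at its general point would be constant on $D$. Thus the leaves in $D$ are the components of the fibers of $D\dashrightarrow\chi(D)$, and Lemma \ref{lema:rational} applies.

Suppose finally that $\chi(D)=X$. If $e\geq1$, generic injectivity and openness give $D=D_0$, since both have the same image. If $e=0$, the foliation on $D$ is birational to the pencil of lines, by Lemma \ref{lema:rational}.
\end{proof}

\section{Foliations without Invariant Surface}\label{sec:proofs}
It remains to choose the rational maps.

\begin{lema}\label{lema:pingpong}
Put $R_1(m)=(m^3-m)/(m+2)$ and $R_2(m)=R_1(\epsilon^2/m)$. These maps are admissible. For $\epsilon>0$ small enough, the relation \eqref{eq:relation} has no finite class.
\end{lema}
\begin{proof}
A map of degree three is admissible if no fiber is a triple point. The polynomial $m^3-(1+c)m-2c$ is never a cube, and the fiber of $R_1$ over $\infty$ contains the simple pole $-2$. So $R_1$ is admissible, and so is $R_2$.

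The fiber of $R_1$ over $0$ is $\{0,1,-1\}$. Put $B=\{|m|<\epsilon\}$ and $A=\PP^1\setminus B$. For small $\epsilon$, the fiber of $R_1$ through any point of $\overline B$ consists of three distinct points, and the other two lie outside $\overline B$. The involution $m\mapsto\epsilon^2/m$ exchanges $\overline B$ and $A$. Hence the fiber of $R_2$ through any point of $A$ consists of three distinct points, and the other two lie in $B$.

Let $\Sigma$ be a finite class. Distinct points of $\Sigma\cap B$ lie in distinct fibers of $R_1$, and each of them provides two points of $\Sigma\cap A$. Arguing in the same way with $R_2$, we get
$$
\#(\Sigma\cap A)\geq2\,\#(\Sigma\cap B),\qquad\#(\Sigma\cap B)\geq2\,\#(\Sigma\cap A).
$$
This is impossible for a nonempty set.
\end{proof}

\begin{proof}[Proof of Theorems \ref{teo:classes} and \ref{teo:main}]
Let $\F$ be the grafted foliation of $(\G;R_1,\ldots,R_r)$, where $\G$ is a pencil of lines. The center $\Gamma$ is nonsingular, and $p^*\F$ has the meromorphic first integrals $[w]\circ\Psi_\infty$ along $\Omega$ and $f_i\circ\Psi_i$ along $\Delta_i$. This is property a). Property b) follows from Proposition \ref{prop:components}, and the invariant surfaces are given by Proposition \ref{prop:bijection}.

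Let us see that $\F$ is complex hyperbolic. Take a map $\phi:(\C^2,0)\to(\C^3,0)$ such that $\phi^*\F$ is defined. If $\phi$ factors through $\Gamma$, then $\phi^*\F$ has a holomorphic first integral. Otherwise $\phi$ lifts to $Y$ after finitely many blowing-ups of points, and the transform of $\phi^*\F$ has a meromorphic first integral at every point. A saddle-node has no meromorphic first integral, and its blowing-up always contains a saddle-node. So $\phi^*\F$ is not a saddle-node.

This proves Theorem \ref{teo:classes}. Theorem \ref{teo:main} is the case given by Lemma \ref{lema:pingpong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:cone}]
Assume first that $\G$ has no rational first integral. By the Darboux-Jouanolou theorem \cite{Jou}, it has finitely many irreducible invariant algebraic curves. A general line avoids the singular points and is transversal to these curves, so it satisfies $(\ast)$. We graft the two maps of Lemma \ref{lema:pingpong} and we apply Propositions \ref{prop:sigma} and \ref{prop:components}.

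Assume now that $\G$ has a first integral $[A:B]$, with $A,B$ coprime forms of the same degree. Take a third form $C$ of that degree such that $\psi=(A,B,C):\C^3\to\C^3$ is finite. Let $\F$ be the foliation constructed for Theorem \ref{teo:main}, whose tangent cone has the first integral $[x:y]$. Then $\psi^*\F$ has tangent cone $\G$. It has no invariant surface, since $\psi$ would map such a surface onto an invariant surface for $\F$.

Let $D\subset M$ be a compact dicritical component for $\psi^*\F$. After further blowing-ups, $\psi\circ\pi$ lifts to a morphism $\rho:M\to Y$. If $\rho(D)$ is a point, the local first integral of $p^*\F$ at this point gives a rational first integral on $D$. If $\rho(D)=\Lambda$, the function $([w]\circ\rho)|_D$ is one, as in the first case of Proposition \ref{prop:components}.
\end{proof}

\begin{rem}
Let $\F^\flat$ be obtained by grafting $(R_1,R_1)$ on the pencil of lines, instead of $(R_1,R_2)$. The function $R_1\circ[\Theta]$ extends meromorphically along all of $\Lambda$, so $\F^\flat$ has a meromorphic first integral. The local models of $R_1$ and $R_2$ can be chosen to differ by a linear change of $w$. Then $p^*\F$ and $p^*\F^\flat$ are analytically isomorphic at each point of $\Lambda$. One germ has a pencil of invariant surfaces, and the other has none.
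\end{rem}

\begin{rem}
The foliations above are analytic germs given by the implicit function theorem. We do not claim that they can be defined by polynomial one-forms.
\end{rem}

\section{A Positive Result for Integrable Dicritical Components}\label{sec:positive}
We finish with two constraints on any example as in Theorem \ref{teo:main}. Let $\F$ be any foliation on $(\C^3,0)$, and let $\pi:M\to(\C^3,0)$ be a reduction of its singularities \cite{Can}, with exceptional divisor $E=\sum_jE_j$.

We use the following properties of simple points. The foliation is transversal to a dicritical component outside the singular locus, and the induced foliation has simple singularities. Two dicritical components meet along a curve that is everywhere transversal to the foliation. In particular, a rational first integral on a compact dicritical component $E_i$ has no base points. By Stein factorization it gives a fibration with connected fibers. We denote by $\ell_i$ a general fiber, and we put
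$$
\chi_i=2-2\operatorname{genus}(\ell_i)-(E-E_i)\cdot\ell_i.
$$
This is the Euler characteristic of $\ell_i$ punctured at the other components of $E$.

\begin{teo}\label{teo:positive}
Assume that there is at least one compact dicritical component, and that all of them have rational first integrals. Then:
\begin{enumerate}
\item[a)] There is a non-compact dicritical component.
\item[b)] If $\chi_i\geq0$ for each compact dicritical component, then $\F$ has infinitely many invariant surfaces.
\end{enumerate}
\end{teo}

Both parts rely on a form of the negativity lemma.

\begin{lema}\label{lema:negativity}
Let $I$ be a nonempty set of indices of compact dicritical components such that $E_j\cdot\ell_i=0$ for $i\in I$ and $j\notin I$. No divisor $\sum_jc_jE_j$, with $c_j>0$ for $j\in I$, has degree zero on all the curves $\ell_i$, $i\in I$.
\end{lema}
\begin{proof}
Suppose that there is one. Since $\pi$ is a composition of blowing-ups, some divisor $\sum_jb_jE_j$ has negative degree on every compact curve. Take $i\in I$ such that $\tau=b_i/c_i$ is minimal. Then
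$$
0>\sum\nolimits_jb_jE_j\cdot\ell_i=\sum\nolimits_{j\in I\setminus\{i\}}(b_j-\tau c_j)\,E_j\cdot\ell_i\geq0,
$$
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:positive}]
a) Let $\omega$ define $\F$, and let $\sum_ja_jE_j$ be the divisor of zeros of $\pi^*\omega$. It represents the conormal bundle of $\pi^*\F$. If $E_j$ is compact and dicritical, then $a_j>0$, because $\pi^*\omega$ restricts to zero on $E_j$ and $E_j$ is not invariant. By transversality, the conormal bundle of $\pi^*\F$ restricts on $\ell_i$ to the conormal bundle of $\ell_i$ in $E_i$, which is trivial. The curve $\ell_i$ meets no invariant component. If all the dicritical components were compact, their set of indices would contradict Lemma \ref{lema:negativity}.

b) Consider the graph whose vertices are all the fibers of all the compact dicritical components, two fibers being joined when they meet. It is locally finite, so its connected components are countable. Call a fiber \emph{special} if it is singular or multiple, or if it meets the singular locus, an invariant component of $E$, or a one-dimensional irreducible component of $\pi^{-1}(0)$. There are finitely many special fibers. Hence infinitely many connected components of the graph contain none. Let $\mathcal{Z}$ be one of these.

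We claim that $\mathcal{Z}$ is finite. Since $\chi_i\geq0$, each vertex of $\mathcal{Z}$ has at most two neighbors. If $\mathcal{Z}$ is infinite, it is a line or a half-line. Let $I$ be the set of indices $i$ such that $\mathcal{Z}$ contains infinitely many fibers of $E_i$. All but finitely many vertices have two neighbors, both lying in components indexed by $I$. So, for $i\in I$, we have $\chi_i=0$ and $E_j\cdot\ell_i=0$ for $j\notin I$. The divisor $K_M+E$ is linearly equivalent to $\sum_jc_jE_j$ with all $c_j>0$, and adjunction gives
$$
(K_M+E)\cdot\ell_i=-\chi_i=0,\qquad i\in I.
$$
This contradicts Lemma \ref{lema:negativity} and proves the claim.

The union $Z$ of the fibers in $\mathcal{Z}$ is thus a compact curve that avoids the singular locus. The germs of leaf at its points define a germ $S$ of invariant surface along $Z$. Near a point of $Z$, the set $\pi^{-1}(0)$ is a union of compact dicritical components, and $S$ cuts each of them along a fiber that belongs to $\mathcal{Z}$. Hence $S\cap\pi^{-1}(0)=Z$. Since $Z$ is compact, $S$ is closed in a small neighborhood of $\pi^{-1}(0)$. By Remmert's theorem $\pi(S)$ is an invariant surface for $\F$, as in the argument of \cite{Can-C}. Different components $\mathcal{Z}$ give different surfaces.
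\end{proof}

\end{document}
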